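\documentclass[reqno,11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ub}{\boldsymbol{u}}
\newcommand{\vb}{\boldsymbol{v}}
\newcommand{\nb}{\boldsymbol{n}}
\newcommand{\db}{\boldsymbol{d}}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\yb}{\boldsymbol{y}}
\newcommand{\zb}{\boldsymbol{z}}
\newcommand{\Hone}{\boldsymbol{H}^1(\Omega)}
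\newcommand{\Sph}{\mathbb{S}^{m-1}}
\newcommand{\dn}{\partial_{\nb}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lge}{\lvert\log\eps\rvert}
\newcommand{\lgd}{\lvert\log\delta\rvert}

\title{Impedance eigenvalues in linear elasticity\\ from finite and noisy far field data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levitin, Monk and Selgas proposed the impedance eigenvalues of an elastic body as target signatures in fluid-solid interaction, and characterised them by a range condition on an operator which is not measured. We show that these eigenvalues, with their multiplicities, are the limits of the solutions of an eigenvalue problem formed directly from the measurements. The data may be noisy, finite in number and confined to an arbitrarily small aperture. The body may be Lipschitz, anisotropic and absorbing, and no frequency is excluded. We estimate the error, and prove that $\lgd^{m-1-o(1)}$ eigenvalues of a smooth lossless body in $\mathbb{R}^m$ are recovered at noise level $\delta$. Both results are sharp in the class of self-adjoint boundary conditions.
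\end{abstract}

\tableofcontents

\section{Introduction}

Changes in the material of a scatterer can be monitored through eigenvalues of an interior problem, provided that these can be extracted from scattering data. Cakoni, Colton, Meng and Monk \cite{CCMM} obtained such target signatures at a single frequency by subtracting from the measured far field operator $F$ the far field operator $F_\alpha$ of an obstacle with impedance $\alpha$. Levitin, Monk and Selgas \cite{LMS} carried this idea over to an elastic body $\Omega$ of known shape immersed in a fluid. The operator $\cF_\alpha=F-F_\alpha$ then leads to the \emph{impedance eigenvalues}, which up to a factor are the eigenvalues of the map from normal tractions to normal displacements. A related family of signatures is studied in \cite{MS}.

The main result of \cite{LMS}, Theorem 4.4 there, concerns a smooth, isotropic, lossless body and a frequency which is not a Jones frequency. It says that a real $\alpha\neq0$ is not an impedance eigenvalue exactly when, for almost every $\zb\in\Omega$, the far field pattern of a point source at $\zb$ lies in the range of the extension of $\cF_\alpha$ from Herglotz waves to all incident fields. This test needs complete and exact data and does not give multiplicities. Two questions are left open in \cite{LMS}: what can be determined from finitely many noisy measurements (Remark 4.2), and whether an indicator which performs well for a disk can be justified for other shapes (\S SM3).

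More is known for scalar scatterers. Audibert, Cakoni and Haddar \cite{ACaH} characterised Steklov and modified transmission eigenvalues by the generalised linear sampling method. For lossless media and full aperture data, inside-outside duality gives necessary and sufficient conditions for modified transmission eigenvalues \cite{AChH,HKM}. Jiang and Lechleiter \cite{JL} proved that a regularised multi-frequency version of this duality converges as the noise tends to zero. To our knowledge, convergence with multiplicities and error bounds from finite, limited aperture data has not been proved for any of these signatures.

We replace the range test by the eigenvalue problem
\begin{equation}\label{eq:intro}
(F^{\mathrm{measured}}-F_\alpha)\,g=\eta\alpha\, g,\qquad g\ne0,
\end{equation}
in which both operators are restricted to the available directions, and $\eta|\alpha|$ is at least twice the noise level $\delta$. Our contributions are the following.

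First, the solutions $\alpha$ of \eqref{eq:intro} converge to the non-zero impedance eigenvalues, real or complex, with the correct algebraic multiplicities and without spurious limits (Theorem \ref{thm:main}). For exact data no regularisation is needed. In the plane, for instance, the eigenvalues are the limits of the zeros of the determinant of the $n\times n$ modified far field matrix for \emph{any} sequence of distinct directions (Corollary \ref{cor:det}). The same argument justifies the indicator of \cite[\S SM3]{LMS} for all shapes, after a change of norm which has no effect for the disk (Corollary \ref{cor:mm}).

Second, we obtain rates of convergence (Theorem \ref{thm:rates}). For a smooth lossless body we show that $\lgd^{m-1-o(1)}$ eigenvalues are recovered simultaneously (Theorem \ref{thm:many}). The general error bound of Theorem \ref{thm:main} and the exponent $m-1$ cannot be improved by any method valid for all self-adjoint boundary conditions (Theorem \ref{thm:opt}).

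Several ingredients are borrowed. Symmetric factorisations involving a scattering operator are standard; see \cite{KG}, \cite[\S4]{AChH} and, for a factorisation in fluid-solid interaction, \cite{KR}. The shift in \eqref{eq:intro} is a form of Lavrentiev regularisation. Determinants of truncated scattering matrices were used by Doron and Smilansky \cite{DS} to find eigenfrequencies of billiards. Our key observation is that \eqref{eq:intro} is a Galerkin-type approximation of a holomorphic Fredholm eigenvalue problem on $\partial\Omega$, and the error bound has the form familiar from that theory \cite{Ka}.

Section \ref{sec:solid} introduces the impedance eigenvalues in a way which is valid at all frequencies. In Section \ref{sec:forward} we factorise $\cF_\alpha$. Section \ref{sec:main} contains the main theorem, and Section \ref{sec:rates} the quantitative results.

Vectors are written in bold. Unlabelled norms and inner products are those of $L^2$, the latter being linear in the first argument. The positive constants $C$ and $c$ may change from line to line, but never depend on the choice of measurements or on the noise.

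\section{The impedance eigenvalue problem for elasticity}\label{sec:solid}

\subsection{The elastic body}
Let $\Omega\subset\mathbb{R}^m$, $m\in\{2,3\}$, be a bounded Lipschitz domain with boundary $\Gamma$, outward normal $\nb$ and connected exterior $\Omega_e$. We fix a frequency $\omega>0$, a fluid density $\rho_f>0$ and a wavenumber $k>0$, and put $\kappa:=\rho_f\omega^2$. The body is described by the form
\[
a(\ub,\vb):=\int_\Omega\left(\mathsf{C}\epsilon(\ub):\overline{\epsilon(\vb)}-\omega^2\rho_s\,\ub\cdot\overline{\vb}\right)d\xb,\qquad \ub,\vb\in\Hone,
\]
where $\epsilon(\ub)$ is the strain. The elasticity tensor $\mathsf{C}$ and the density $\rho_s$ are bounded, measurable and possibly complex. We assume that, for all complex symmetric matrices $\xi$,
\[
\Re(\mathsf{C}\xi:\overline\xi)\ge c|\xi|^2,\qquad \Im(\mathsf{C}\xi:\overline\xi)\le0,\qquad \Im\rho_s\ge0 .
\]
Thus $\Im a(\ub,\ub)\le0$, and by Korn's inequality $a$ satisfies a G\aa rding inequality. The body is \emph{lossless} if $a$ is Hermitian. It is \emph{smooth} (or \emph{analytic}) if $\Gamma$ is $C^\infty$ (or analytic) and so are the coefficients near $\Gamma$, up to the boundary.

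The map $\gamma\ub:=\ub|_\Gamma\cdot\nb$ is compact from $\Hone$ to $L^2(\Gamma)$. We call $(p,q)\in L^2(\Gamma)^2$ \emph{admissible} if there is $\ub\in\Hone$ with
\begin{equation}\label{eq:adm}
a(\ub,\vb)=-\ip{p,\gamma\vb}\quad\text{for all }\vb\in\Hone,\qquad q=\kappa\gamma\ub .
\end{equation}
These are the transmission conditions for a fluid pressure with trace $p$ and normal derivative $q$.

\begin{lemma}\label{lem:N}
There is a compact operator $N$ on $L^2(\Gamma)$ such that the admissible pairs are exactly
\begin{equation}\label{eq:param}
p=(I+\ii N)\phi,\qquad q=-N\phi,\qquad \phi\in L^2(\Gamma).
\end{equation}
They satisfy $\Im\ip{p,q}\ge0$. For a lossless body equality holds and $N$ is normal.
\end{lemma}

\begin{proof}
Put $b(\ub,\vb):=a(\ub,\vb)-\ii\kappa\ip{\gamma\ub,\gamma\vb}$. If $b(\ub,\cdot)=0$ or $b(\cdot,\ub)=0$, then $\Im b(\ub,\ub)=0$, and so $\gamma\ub=0$. By the Fredholm alternative, the problem
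\begin{equation}\label{eq:b}
b(\ub,\vb)=-\ip{\phi,\gamma\vb}\qquad\text{for all }\vb\in\Hone
\end{equation}
is therefore always solvable, and all its solutions have the same $\gamma\ub$. Let $\ub_\phi$ be the solution of least norm, and set $N\phi:=-\kappa\gamma\ub_\phi$. When $q=\kappa\gamma\ub$, the equation in \eqref{eq:adm} is \eqref{eq:b} with $\phi=p+\ii q$. This gives \eqref{eq:param}.

Next, $\ip{p,q}=-\kappa a(\ub,\ub)$ has non-negative imaginary part. In the lossless case it is real, so $\|p-\ii q\|=\|p+\ii q\|$. Then $I+2\ii N$ is an isometry of index zero, hence unitary.
\end{proof}

\subsection{Impedance eigenvalues and their multiplicities}

\begin{definition}
A number $\alpha\in\mathbb{C}\setminus\{0\}$ is an \emph{impedance eigenvalue} if there is $\ub\in\Hone$ with $\gamma\ub\ne0$ and $\alpha\,a(\ub,\vb)=\kappa\ip{\gamma\ub,\gamma\vb}$ for all $\vb\in\Hone$. We denote the set of these numbers by $\Sigma$.
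\end{definition}

Equivalently, some non-zero admissible pair satisfies $q+\alpha p=0$. Lemma \ref{lem:N} then gives $\Im\alpha\ge0$, with equality in the lossless case. It also shows that $\Sigma$ consists of the $\alpha\neq0$ at which
\[
L(\alpha):=\alpha I-(1-\ii\alpha)N
\]
is not invertible. Thus $\alpha_0\in\Sigma$ if and only if $\nu_0=\alpha_0/(1-\ii\alpha_0)$ is a non-zero eigenvalue of $N$. In particular $\Sigma$ is bounded and can accumulate only at zero.

Let $\cR$ be the generalised eigenspace of $N$ at $\nu_0$, and $\cR_*$ that of $N^*$ at $\overline{\nu_0}$. The \emph{multiplicity} of $\alpha_0$ is $\dim\cR$. We write $\ell$ for the order of the pole of $L(\alpha)^{-1}$ at $\alpha_0$; for a lossless body $\ell=1$.

\begin{remark}\label{rem:A}
Suppose that the traction-free problem $a(\ub,\cdot)=0$ has only the trivial solution. Then $I+\ii N$ is invertible, and $A:=N(I+\ii N)^{-1}$ is $\kappa$ times the normal-normal Neumann-to-Dirichlet map of \cite{LMS}. Since $L(\alpha)=(\alpha-A)(I+\ii N)$, the impedance eigenvalues are the non-zero eigenvalues of $A$, with the same multiplicities. They are the rescaled impedance eigenvalues detected in \cite[\S4]{LMS}.
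\end{remark}

We shall use the following facts from \cite[Chapter XI]{GGK}. If a holomorphic Fredholm-valued function $W$ fails to be invertible at an isolated point, the multiplicity of that point is $(2\pi\ii)^{-1}\operatorname{tr}\oint W'W^{-1}d\alpha$. It is unchanged by invertible holomorphic factors and by direct sums with an identity. For matrices it is the order of the zero of $\det W$, and for $L$ it is $\dim\cR$. Finally, let $W$ and $W_1$ be holomorphic and Fredholm near the closure of a bounded domain with piecewise smooth boundary. The Gohberg--Sigal--Rouch\'e theorem states that they have the same total multiplicity in the domain if $\|W^{-1}(W_1-W)\|<1$ on the boundary.

\subsection{Regularity}
The next lemma is needed only in Section \ref{sec:rates}. For smooth $\Gamma$, we say that an operator has \emph{order} $-j$ if it is bounded from $H^s(\Gamma)$ to $H^{s+j}(\Gamma)$ for every real $s$.

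\begin{lemma}\label{lem:reg}
Let $\Gamma$ be smooth. Then $\cR,\cR_*\subset H^{1/2}(\Gamma)$. Moreover:
\begin{enumerate}
\item[\normalfont(a)] For a smooth body, $N$ has order $-1$, and $\cR$, $\cR_*$ consist of smooth functions.
\item[\normalfont(b)] For an analytic body, $\cR$ and $\cR_*$ consist of analytic functions.
\item[\normalfont(c)] For a smooth lossless body and small $t>0$, the number of impedance eigenvalues with $|\alpha|>t$, counted with multiplicities, lies between $ct^{1-m}$ and $Ct^{1-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $N^*$ is obtained from the adjoint of $b$ in the same way as $N$ from $b$. The ranges of both lie in $\gamma\Hone=H^{1/2}(\Gamma)$, and they contain $\cR_*$ and $\cR$ respectively.

For a smooth body, boundary regularity for coercive systems \cite[Chapter 4]{McL} shows that $N$ and $N^*$ map $H^s$ to $H^{s+1}$ for $s\ge-1/2$. Duality gives the remaining $s$, and (a) follows.

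If $N\phi=\nu_0\phi+\phi'$ with $\phi'$ analytic, then $\phi=-\nu_0^{-1}(\kappa\gamma\ub_\phi+\phi')$. So \eqref{eq:b} is a traction problem with an analytic zero order boundary term and analytic data. Its solution is analytic up to $\Gamma$ \cite[Chapter 6]{Mo}. Induction along Jordan chains, for $N$ and for $N^*$, gives (b).

In (c), the singular values of $N$ are at most $Cj^{-1/(m-1)}$ by (a). Conversely, \eqref{eq:b} gives $\|\phi\|_{H^{-1/2}}\le C\|\ub_\phi\|_{H^1}$, and $a$ is positive definite on a subspace of finite codimension. Hence
\[
\Re\ip{N\phi,\phi}=\kappa a(\ub_\phi,\ub_\phi)\ge c\|\phi\|_{H^{-1/2}}^2
\]
for $\phi$ in a subspace of finite codimension. By the minimax principle and Weyl's law on $\Gamma$, the singular values are at least $cj^{-1/(m-1)}$. As $N$ is normal, they are the moduli of its eigenvalues.
\end{proof}

\section{The fluid-solid interaction problem and its far field operator}\label{sec:forward}

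\subsection{The sound-hard obstacle}
Let $c_2=\ee^{\ii\pi/4}/\sqrt{8\pi k}$, $c_3=1/(4\pi)$ and $\tau=\sqrt{k}\,|c_m|$. We normalise plane waves, and the far field patterns of radiating solutions of $\Delta w+k^2w=0$, by
\[
p^i(\xb,\db)=\tau\ee^{\ii k\xb\cdot\db},\qquad
w(r\hat\xb)=\frac{c_m}{\tau}\frac{\ee^{\ii kr}}{r^{(m-1)/2}}\left(w^\infty(\hat\xb)+O(1/r)\right).
\]
Our far field operators are thus $k\overline{c_m}$ times those of \cite{LMS}. The radiating fundamental solution $\Phi_{\zb}$ has $\Phi_{\zb}^\infty(\hat\xb)=\tau\ee^{-\ii k\hat\xb\cdot\zb}$. For $g\in L^2(\Sph)$ let $v_g:=\int p^i(\cdot,\db)g(\db)\,dS_{\db}$ be the Herglotz wave.

Put $[u,u']:=\ip{u,\dn u'}-\ip{\dn u,u'}$, with inner products on $\Gamma$. Green's formula \cite[Chapter 2]{CK} gives, for radiating $w$ and $w'$,
\begin{equation}\label{eq:rep}
w^\infty(\hat\xb)=[w,p^i(\cdot,\hat\xb)],\qquad [w,w']=-2\ii\ip{w^\infty,w'^\infty},\qquad [v_g,v_{g'}]=0.
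\end{equation}
Therefore
\begin{equation}\label{eq:green}
[v_g+w,v_{g'}+w']=\ip{w^\infty,g'}-\ip{g,w'^\infty}-2\ii\ip{w^\infty,w'^\infty}.
\end{equation}

For $f\in L^2(\Gamma)$ let $w_f$ be the radiating solution in $\Omega_e$ with $\dn w_f=f$, and set
\[
Kf:=w_f|_\Gamma,\qquad Gf:=w_f^\infty .
\]
Both operators are compact, and $G$ is injective by Rellich's lemma. By \eqref{eq:rep},
\begin{equation}\label{eq:K}
K-K^*=-2\ii G^*G,\qquad (Gf)(\db)=\ip{f,\chi_{\db}},
\end{equation}
where $\chi_{\db}\in L^2(\Gamma)$ is real analytic in $\db$. For $\zb\in\Omega$ we have $\Phi_{\zb}^\infty=Gf_{\zb}$ with $f_{\zb}:=\dn\Phi_{\zb}$.

Let $Tg:=-\dn v_g$. The sound-hard obstacle $\Omega$ has total field $h_{0,g}=v_g+w_{Tg}$ and far field operator $F_0=GT$. We write $Hg:=h_{0,g}|_\Gamma$.

\begin{lemma}\label{lem:H}
The operator $X:=I+2\ii TG$ is invertible on $L^2(\Gamma)$, the operator $S_0:=I+2\ii F_0$ is unitary, and
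\[
H=-G^*S_0=-(X^*)^{-1}G^*.
\]
\end{lemma}

\begin{proof}
Since $[h_{0,g},h_{0,g}]=0$, identity \eqref{eq:green} shows that $S_0$ is an isometry. It has index zero, so it is unitary. The same identity gives $-\ip{f,Hg}=[w_f,h_{0,g}]=\ip{Gf,S_0g}$, that is, $H=-G^*S_0$. Finally $GX=S_0G$ is injective, so $X$ is invertible by the Fredholm alternative. Then $S_0^*G=GX^{-1}$, and we take adjoints.
\end{proof}

\subsection{Factorisation of the modified far field operator}
Given an incident wave, we seek two solutions $p$ and $h_\alpha$ of the Helmholtz equation in $\Omega_e$ which differ from it by radiating solutions. In the \emph{fluid-solid interaction problem} the pair $(p|_\Gamma,\dn p)$ must be admissible. In the \emph{auxiliary problem} we require $\dn h_\alpha+\alpha h_\alpha=0$ on $\Gamma$.

For the incident wave $p^i(\cdot,\db)$, let $p^\infty(\cdot,\db)$ and $h_\alpha^\infty(\cdot,\db)$ be the far field patterns of the scattered parts. They are the kernels of operators $F$ and $F_\alpha$ on $L^2(\Sph)$, and $\cF_\alpha:=F-F_\alpha$. Put
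\[
\cU:=\{\alpha\in\mathbb{C};\ I+\alpha K\text{ is invertible}\},\qquad Z:=I+\ii N+KN .
\]
The complement of $\cU$ is discrete, since $K$ is compact.

\begin{lemma}\label{lem:fact}
The operator $Z$ is invertible and $\cU$ contains the closed upper half-plane. The pressure $p$ exists and is unique, and so is $h_\alpha$ for $\alpha\in\cU$. For $\alpha\in\cU\setminus\{0\}$,
\begin{equation}\label{eq:fact}
\cF_\alpha=-\alpha\,GM(\alpha)G^*,\qquad M(\alpha):=\alpha^{-1}(I+\alpha K)^{-1}L(\alpha)Z^{-1}(X^*)^{-1}.
\end{equation}
The operator $\cC(\alpha):=M(\alpha)-I$ is compact and holomorphic in $\alpha$. The function $M$ fails to be invertible exactly on $\Sigma$, with the same multiplicities.
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $\Im\ip{Kf,f}=-\|Gf\|^2<0$ for $f\ne0$. This excludes $f+\alpha Kf=0$ when $\Im\alpha\ge0$. If $Z\phi=0$ and $f=-N\phi$, then $Kf=(I+\ii N)\phi$, so $(Kf,f)$ is admissible. Hence $\Im\ip{Kf,f}\ge0$, which forces $f=0$ and $\phi=Kf+\ii f=0$. The Fredholm alternative proves the first sentence.

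Let the incident wave be $v_g$; plane waves are treated in the same way. Write $p=h_{0,g}+w_f$. By \eqref{eq:param}, admissibility means that $f=-N\phi$ and $Hg+Kf=(I+\ii N)\phi$, that is, $f=-NZ^{-1}Hg$. Similarly $h_\alpha=h_{0,g}+w_{f'}$ with $f'=-\alpha(I+\alpha K)^{-1}Hg$. Therefore
\[
\cF_\alpha=G(I+\alpha K)^{-1}\bigl(\alpha Z-(I+\alpha K)N\bigr)Z^{-1}H .
\]
The middle bracket equals $L(\alpha)$, and Lemma \ref{lem:H} gives \eqref{eq:fact}. The factor $\alpha^{-1}L(\alpha)$ and the three invertible factors of $M(\alpha)$ are all compact perturbations of $I$, which proves the rest.
\end{proof}

\section{Determination of impedance eigenvalues from measured data}\label{sec:main}

\subsection{Measurement schemes}
A \emph{measurement scheme} consists of a finite positive Borel measure $\sigma$ on $\Sph$, a closed subspace $Y\subset L^2(\sigma)$ with orthogonal projection $P$, and a number $\eta\ge0$. We allow $\eta=0$ only if $\dim Y<\infty$. The main examples are the counting measure on a finite set and the surface measure on an open set, with $Y=L^2(\sigma)$. A truncated Fourier series corresponds to a proper subspace $Y$. Note that the same directions serve for incidence and observation.

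For $g\in Y$ and $f\in L^2(\Gamma)$ define
\[
\sF_\alpha g:=P\!\int(p^\infty-h_\alpha^\infty)(\cdot,\db)\,g(\db)\,d\sigma(\db),\qquad
\sH g:=\int h_0(\cdot,\db)|_\Gamma\,g(\db)\,d\sigma(\db),\qquad Bf:=PGf .
\]
By \eqref{eq:K}, $B^*g=\int\chi_{\db}\,g(\db)\,d\sigma(\db)$. The formulas for $H$ and $\cF_\alpha$ in Lemmas \ref{lem:H} and \ref{lem:fact} are identities between operators with continuous kernels. Hence they hold for the kernels, and
\begin{equation}\label{eq:factB}
\sF_\alpha=-\alpha BM(\alpha)B^*,\qquad \sH=-(X^*)^{-1}B^* .
\end{equation}
The operator $B^*$ is injective. Indeed, $\ip{B^*g,f_{\zb}}=\tau\int\ee^{\ii k\db\cdot\zb}g\,d\sigma$ for $\zb\in\Omega$, and the Fourier transform of a non-zero compactly supported measure cannot vanish on an open set.

The measured version of $\sF_\alpha$ is $\sF_\alpha+E$, where the error $E$ is an arbitrary operator on $Y$ with $\|E\|\le\delta$. Throughout, we consider only those $\alpha\in\cU\setminus\{0\}$ for which
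\begin{equation}\label{eq:noise}
2\delta\le\eta|\alpha| .
\end{equation}

\begin{definition}
The \emph{computed eigenvalues} are the points at which
\[
W(\alpha):=\sF_\alpha+E-\eta\alpha I
\]
is not invertible on $Y$, counted with multiplicities. The scheme has \emph{resolution} $\eps>0$ if
\[
\|f\|\le1\quad\text{and}\quad\|Bf\|^2\le\eta\qquad\Longrightarrow\qquad\|Gf\|\le\eps .
\]
\end{definition}

For full data, that is, for $Y=L^2(\Sph)$, we may take $\eps=\sqrt\eta$. Other schemes are considered in Corollary \ref{cor:det} and Lemma \ref{lem:res}. Along with $W$ we study the regularised far field equation
\begin{equation}\label{eq:ffe}
W(\alpha)g_{\zb}=P\Phi^\infty_{\zb},\qquad \zb\in\Omega .
\end{equation}

\subsection{Reduction to the boundary}
The operator $D:=\eta I+BB^*$ is positive and invertible. Let $\Pi:=B^*D^{-1}B$ and, for $e\in L^2(\Gamma)$, let $g_e:=D^{-1}Be$. Completing the square gives
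\begin{equation}\label{eq:min}
\ip{(I-\Pi)e,e}=\min_{g\in Y}\left(\|e-B^*g\|^2+\eta\|g\|^2\right),
\end{equation}
with the minimum attained at $g_e$. So $0\le\Pi\le I$, and we put $Q:=(I-\Pi)^{1/2}$.

\begin{lemma}\label{lem:Q}
For every $e\in L^2(\Gamma)$ there is $f$ with $\|f\|\le1$, $\|Bf\|^2\le\eta$ and $\ip{f,e}=\|Qe\|$. As $\eps\to0$, we have $\|Qe\|\to0$ uniformly over all schemes of resolution $\eps$ and over $e$ in any compact set.
\end{lemma}

\begin{proof}
If $Qe=0$, take $f=0$. Otherwise take $f=(e-B^*g_e)/\|Qe\|$. Then $Bf=\eta g_e/\|Qe\|$, and the three properties follow from \eqref{eq:min}. In particular,
\begin{equation}\label{eq:dual}
\|Qe\|\le\sup\{|\ip{f,e}|;\ \|f\|\le1,\ \|Gf\|\le\eps\}.
\end{equation}
Since $G$ is injective, a bounded sequence with $Gf_j\to0$ tends weakly to zero. So the right-hand side tends to zero for each $e$. It is $1$-Lipschitz in $e$, so the convergence is uniform on compact sets.
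\end{proof}

The next lemma shows that the noise changes the approximation error by at most a factor of two.

\begin{lemma}\label{lem:red}
Under \eqref{eq:noise}, the operator $D_\alpha:=D-E/\alpha$ is invertible, and
\[
R_\alpha:=I-B^*D_\alpha^{-1}B=QJ_\alpha Q\qquad\text{for some $J_\alpha$ with }\|J_\alpha\|\le2 .
\]
The function $\widetilde M(\alpha):=M(\alpha)-R_\alpha\cC(\alpha)$ fails to be invertible at the same points as $W$, with the same multiplicities, and
\begin{equation}\label{eq:inter}
B^*D_\alpha^{-1}W(\alpha)=-\alpha\widetilde M(\alpha)B^* .
\end{equation}
\end{lemma}

\begin{proof}
If $\eta=0$, then $E=0$ and $R_\alpha=Q^2$. If $\eta>0$, then $\|D^{-1}E/\alpha\|\le1/2$, and the Neumann series gives
\[
D_\alpha^{-1}=D^{-1}+D^{-1}\widetilde ED^{-1},\qquad \widetilde E:=\alpha^{-1}E\,(I-D^{-1}E/\alpha)^{-1},\qquad\|\widetilde E\|\le\eta .
\]
Hence $\ip{R_\alpha e,e'}=\ip{Qe,Qe'}-\ip{\widetilde Eg_e,g_{e'}}$. By \eqref{eq:min}, $\sqrt\eta\,\|g_e\|\le\|Qe\|$, so $|\ip{R_\alpha e,e'}|\le2\|Qe\|\|Qe'\|$. This defines $J_\alpha$ on the closure of the range of $Q$, and we extend it by zero.

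By \eqref{eq:factB}, $W(\alpha)=-\alpha D_\alpha(I+UB^*)$ with $U:=D_\alpha^{-1}B\cC(\alpha)$, whereas $\widetilde M(\alpha)=I+B^*U$. This gives \eqref{eq:inter}. The operators $I+UB^*$ and $I+B^*U$ are the two Schur complements of
$\left(\begin{smallmatrix}I&-U\\ B^*&I\end{smallmatrix}\right)$.
Thus, after direct sums with identities, they differ by invertible holomorphic factors.
\end{proof}

\subsection{Behaviour away from the impedance eigenvalues}\label{subs:away}
For $\alpha\notin\Sigma$, consider the condition
\begin{equation}\label{eq:star}
\|Q(I-M(\alpha)^{-1})Q\|<\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:key}
A point satisfying \eqref{eq:star} is not a computed eigenvalue. Let $\mathcal D$ be a bounded domain with piecewise smooth boundary, whose closure lies in $\cU\setminus\{0\}$ and satisfies \eqref{eq:noise}. If $\partial\mathcal D$ avoids $\Sigma$ and satisfies \eqref{eq:star}, then the computed eigenvalues and the impedance eigenvalues in $\mathcal D$ have the same total multiplicity.
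\end{lemma}

\begin{proof}
Let $0\le t\le1$ and $(M-tR_\alpha\cC)\phi=0$. Put $y=Q\cC\phi$. Then $\phi=tM^{-1}QJ_\alpha y$, and since $\cC M^{-1}=I-M^{-1}$,
\[
y=t\,Q(I-M^{-1})Q\,J_\alpha y .
\]
Under \eqref{eq:star} this gives $y=0$ and $\phi=0$. So $M-tR_\alpha\cC$, which is a compact perturbation of $I$, is invertible. If this holds on $\partial\mathcal D$, its total multiplicity in $\mathcal D$ is locally constant in $t$ by the Gohberg--Sigal--Rouch\'e theorem. Compare $t=0$ with $t=1$ and use Lemmas \ref{lem:fact} and \ref{lem:red}.
\end{proof}

The operators $I-M(\alpha)^{-1}$ are compact and norm continuous in $\alpha$. By Lemma \ref{lem:Q}, condition \eqref{eq:star} therefore holds on any given compact subset of $\cU\setminus(\Sigma\cup\{0\})$ once $\eps$ is small. In the same way, for fixed $\alpha\in\cU\setminus\{0\}$ and $f\in L^2(\Gamma)$,
\begin{equation}\label{eq:conv}
\|\widetilde M(\alpha)-M(\alpha)\|\le2\|Q\cC(\alpha)\|\to0,\qquad\|R_\alpha f\|\le2\|Qf\|\to0\qquad\text{as }\eps\to0 .
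\end{equation}
By \eqref{eq:inter}, a solution of \eqref{eq:ffe} satisfies
\begin{equation}\label{eq:ffe2}
-\alpha\widetilde M(\alpha)B^*g_{\zb}=f_{\zb}-R_\alpha f_{\zb}.
\end{equation}
So if $\alpha\notin\Sigma$, then \eqref{eq:ffe} is uniquely solvable for small $\eps$, and $B^*g_{\zb}\to-\alpha^{-1}M(\alpha)^{-1}f_{\zb}$.

\subsection{Behaviour near an impedance eigenvalue}\label{subs:near}
Let $\alpha_0\in\Sigma$, and fix a closed disk in $\cU\setminus\{0\}$ centred at $\alpha_0$ and containing no other point of $\Sigma$. In this disk,
\begin{equation}\label{eq:Minv}
M(\alpha)^{-1}=\alpha X^*ZL(\alpha)^{-1}(I+\alpha K)=I+\sum_{j=1}^{\ell}\frac{M_j}{(\alpha-\alpha_0)^j}+M_0(\alpha),
\end{equation}
where $M_0$ is holomorphic and compact. The coefficients of the principal part of $L^{-1}$ have ranges in $\cR$, and their adjoints have ranges in $\cR_*$. So for $j\ge1$ the ranges of $M_j$ and $M_j^*$ lie, respectively, in the finite-dimensional spaces
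\[
\cE:=X^*Z\cR,\qquad
\cE_*:=\begin{cases}(I+\overline{\alpha_0}K^*)\cR_*&\text{if }\ell=1,\\ \cR_*+K^*\cR_*&\text{if }\ell>1.\end{cases}
\]
Define
\begin{equation}\label{eq:varrho}
\varrho(\alpha_0):=\|Q|_{\cE}\|\,\|Q|_{\cE_*}\| .
\end{equation}
By \eqref{eq:min}, this is a product of two errors of regularised best approximation. We have $\|QM_jQ\|\le\|M_j\|\varrho(\alpha_0)$ for $j\geq 1$. For small $\eps$, Lemma \ref{lem:Q} gives $\|QM_0(\alpha)Q\|\le1/4$ throughout the disk. A computed eigenvalue $\alpha\ne\alpha_0$ in the disk violates \eqref{eq:star}, and therefore
\begin{equation}\label{eq:quarter}
\tfrac14\le C|\alpha-\alpha_0|^{-\ell}\varrho(\alpha_0).
\end{equation}

Now consider \eqref{eq:ffe} at $\alpha=\alpha_0$. Fix $\psi\ne0$ with $M(\alpha_0)^*\psi=0$. If $B^*g_{\zb}$ stays bounded along some sequence of schemes with $\eps\to0$, then \eqref{eq:conv} and \eqref{eq:ffe2} imply $\ip{f_{\zb},\psi}=0$. We claim that this happens only for $\zb$ in a null set.

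The function $\zb\mapsto\ip{f_{\zb},\psi}$ is the double layer potential with density $\overline\psi$. If it vanishes on a set of positive measure, it vanishes in $\Omega$ by analyticity. The operator taking a density to the interior trace of its double layer potential is Fredholm of index zero on both $L^2(\Gamma)$ and $H^{1/2}(\Gamma)$, so it has the same kernel in both spaces; see \cite[\S2]{CGLS} for Lipschitz $\Gamma$. Hence $\overline\psi\in H^{1/2}(\Gamma)$. The normal derivative of the potential does not jump across $\Gamma$, so the potential vanishes in $\Omega_e$ by uniqueness for the exterior Neumann problem. The jump of its trace then gives $\psi=0$, a contradiction.

We can now state our main result.

\begin{theorem}\label{thm:main}
Let the body be as in Section \ref{sec:solid}, and let $\omega>0$ be arbitrary.
\begin{enumerate}
\item[\normalfont(a)] Let $\cO$ be a bounded open set with $\overline\cO\subset\cU\setminus\{0\}$ and $\partial\cO\cap\Sigma=\emptyset$. There are $\eps_0,C>0$ such that the following holds for every scheme of resolution $\eps\le\eps_0$ and every error satisfying \eqref{eq:noise} on $\overline\cO$. The computed eigenvalues in $\cO$ split into groups, one for each $\alpha_0\in\Sigma\cap\cO$. The total multiplicity of a group is the multiplicity of $\alpha_0$, and its members satisfy
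\begin{equation}\label{eq:error}
|\alpha-\alpha_0|^{\ell}\le C\varrho(\alpha_0).
\end{equation}
The right-hand side tends to zero with $\eps$, uniformly over all schemes.
\item[\normalfont(b)] Fix $\alpha\in\cU\setminus\{0\}$ and a sequence of schemes and errors satisfying \eqref{eq:noise}, with $\eps\to0$. If $\alpha\notin\Sigma$, then \eqref{eq:ffe} is eventually uniquely solvable, and $\sH g_{\zb}$ converges in $L^2(\Gamma)$ for every $\zb\in\Omega$. If $\alpha\in\Sigma$, then for almost every $\zb\in\Omega$ any sequence of solutions satisfies $\|\sH g_{\zb}\|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is the counterpart of \cite[Theorem 4.4]{LMS} for measured data. The operator $\sH$ depends only on $\Omega$ and $k$, so it can be computed. The idea of measuring a density through the wave it generates is familiar from the linear sampling method \cite{Ar,CCMM}. As in \cite{LMS}, we do not decide whether the accumulation point $\alpha=0$ is an eigenvalue.
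\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Surround the finitely many points of $\Sigma\cap\cO$ by open disks with disjoint closures in $\cO$. By \S\ref{subs:away}, condition \eqref{eq:star} holds on the rest of $\overline\cO$ for small $\eps$. Lemma \ref{lem:key} gives the groups and their multiplicities, \eqref{eq:quarter} gives \eqref{eq:error}, and Lemma \ref{lem:Q} gives $\varrho(\alpha_0)\to0$. Part (b) was proved in \S\S\ref{subs:away}--\ref{subs:near} with $B^*$ in place of $\sH$, which is equivalent by \eqref{eq:factB}.
\end{proof}

\subsection{Determinants and modified-modified far field equations}

\begin{corollary}\label{cor:det}
Let $\db_1,\db_2,\ldots$ be distinct directions. If $m=3$, assume that no non-zero real analytic function on the sphere vanishes at all of them. Then in every set $\cO$ as in Theorem \ref{thm:main}, the zeros of
\[
\alpha\longmapsto\det\bigl(p^\infty(\db_i,\db_j)-h_\alpha^\infty(\db_i,\db_j)\bigr)_{i,j=1}^n
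\]
converge to the impedance eigenvalues as $n\to\infty$, with multiplicities.
\end{corollary}

\begin{proof}
Take the counting measure on $\{\db_1,\dots,\db_n\}$, $Y=L^2(\sigma)$ and $\eta=\delta=0$. We must show that the resolution tends to zero. Let $\|f_n\|\le1$, with $Gf_n$ vanishing at $\db_1,\dots,\db_n$. For any weak limit point $f$, the analytic function $Gf$ vanishes at every $\db_j$, and hence identically. As $G$ is compact, $Gf_n\to0$.
\end{proof}

In \cite[\S SM3]{LMS} the eigenvalues of a disk are located, up to a reparametrisation, as the peaks in $\alpha$ of the norm of the solution of the truncated equation $\cF_\alpha g=\cF_\beta\psi$. This works for every shape if densities are measured through $\sH$.

\begin{corollary}\label{cor:mm}
Let $\alpha,\beta\in\cU\setminus(\Sigma\cup\{0\})$, and take a sequence of schemes with $\eta=\delta=0$ and $\eps\to0$. Put
\[
V(\alpha):=ZL(\alpha)^{-1}(I+\alpha K)(I+\beta K)^{-1}L(\beta)Z^{-1}.
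\]
Every $\Psi\in L^2(\Gamma)$ is a limit of functions $\sH\psi$ with $\psi\in Y$, and then $\sH\sF_\alpha^{-1}\sF_\beta\psi\to V(\alpha)\Psi$. Moreover,
\[
\sup_{\psi\in Y\setminus\{0\}}\frac{\|\sH\sF_\alpha^{-1}\sF_\beta\psi\|}{\|\sH\psi\|}\longrightarrow\|V(\alpha)\| .
\]
The function $V$ is holomorphic in $\cU\setminus(\Sigma\cup\{0\})$ and has a pole of order $\ell$ at each point of $\Sigma$. The same holds for $V(\cdot)\Psi$ whenever $\Psi$ lies outside a countable union of proper closed subspaces.
\end{corollary}

\begin{proof}
By \eqref{eq:factB} and \eqref{eq:inter}, for small $\eps$ we have $\sH\sF_\alpha^{-1}\sF_\beta=\widetilde V\sH$, where
\[
\widetilde V=\frac\beta\alpha(X^*)^{-1}\widetilde M(\alpha)^{-1}\widetilde M(\beta)X^* .
\]
By \eqref{eq:conv}, $\widetilde V\to V(\alpha)$ in norm. The range of $\sH$ contains $(X^*)^{-1}\Pi X^*\Psi$, which tends to $\Psi$. This proves the statements about limits. All factors of $V$ other than $L(\alpha)^{-1}$ are holomorphic and invertible, which gives the poles. The exceptional subspaces are the kernels of the leading Laurent coefficients.
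\end{proof}

For a homogeneous disk and truncated Fourier series, $\sH$, $\sF_\alpha$ and $\sF_\beta$ are diagonal. Hence $\|\sH\sF_\alpha^{-1}\sF_\beta\psi\|=\|\sF_\alpha^{-1}\sF_\beta\Psi\|$ with $\Psi=\sH\psi$, which is the quantity plotted in \cite[\S SM3]{LMS}.

\section{Rates of convergence and their optimality}\label{sec:rates}

\subsection{The resolution of some measurement schemes}
We parametrise $\Sph$ by polar or spherical angles $\vartheta\in[0,2\pi]^{m-1}$. Fix a cube in this set, however small, on which the parametrisation is injective.

\begin{lemma}\label{lem:res}
Let $Y=L^2(\sigma)$ and $0\le\eta\le1$.
\begin{enumerate}
\item[\normalfont(a)] If $\sigma$ is the counting measure on the uniform grid in the cube with $n$ nodes per side, the scheme has resolution $C\exp(-c\min\{n,\lvert\log\eta\rvert\})$. The same holds, with $n=\infty$, for the surface measure on a fixed non-empty open set.
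\item[\normalfont(b)] If $m=2$, $\eta=0$ and $\sigma$ is the counting measure on any $n$ distinct directions, the scheme has resolution $Cn^{-n/4}$, with $C$ independent of the directions.
\end{enumerate}
In {\normalfont(a)} the constants depend on the cube or the open set.
\end{lemma}

\begin{proof}
Let $\|f\|\le1$, $\|Bf\|^2\le\eta$ and $u=Gf$. By \eqref{eq:rep}, $u$ extends to an entire function of $\vartheta$, bounded on bounded subsets of $\mathbb{C}^{m-1}$ uniformly in $f$.

(a) For $2\le J\le n$, choose a uniform subgrid with $J$ nodes per side and spacing $h\ge c/J$. In each variable, the Lebesgue constant of Lagrange interpolation on $[0,2\pi]$ is at most
\[
\sum_{j=1}^J\frac{(2\pi/h)^{J-1}}{(j-1)!\,(J-j)!}=\frac{(4\pi/h)^{J-1}}{(J-1)!}\le C^J .
\]
Interpolation reproduces the Taylor polynomial of $u$ of degree $J-1$. For every $\rho>0$, this polynomial approximates $u$ on $[0,2\pi]^{m-1}$ within $C_\rho\rho^J$. Taking $\rho$ small, we obtain
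\[
\sup|u|\le C^J\max_{\text{nodes}}|u|+C2^{-J}\le C^J\sqrt\eta+C2^{-J}.
\]
Choose $J=\lfloor\min\{n,c\lvert\log\eta\rvert\}\rfloor$ with $c$ small; if $J<2$ there is nothing to prove. For an open set, averaging over translates yields a grid in it on which $\sum|u|^2\le CJ^{m-1}\eta$, and we conclude in the same way.

(b) Let $n\ge2$. By \eqref{eq:rep}, $u$ is holomorphic in $\zeta=\ee^{\ii\vartheta}\neq0$ and bounded by $C^n$ for $1/n\le|\zeta|\le n$. It has zeros $\zeta_1,\dots,\zeta_n$ on the unit circle. The holomorphic function $\zeta^{\lfloor n/2\rfloor}u/\prod_j(\zeta-\zeta_j)$ is bounded by $C^nn^{-(n-1)/2}$ on both boundary circles, hence on the unit circle. So $|u|\le C^nn^{-(n-1)/2}$ there.
\end{proof}

\subsection{Error estimates}
From now on $\eps$ is small, and $\lambda:=\lge/\log\lge$. The first two steps of the next proof are the usual continuation from the far field to the boundary; compare \cite{Is,RS}.

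\begin{lemma}\label{lem:approx}
Let $\Gamma$ be smooth, $s\ge0$ and $0<\theta<1$. For every scheme of resolution $\eps$,
\[
\|Qe\|\le C\lge^{-\theta s}\|e\|_{H^s(\Gamma)} .
\]
If $\Gamma$ and $e$ are analytic, then $\|Qe\|\le C\ee^{-c\lambda}$, with constants depending on $e$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, it suffices to bound $\ip{f,e}$ when $\|f\|\le1$ and $\|Gf\|\le\eps$. Let $w=w_f$. Its $H^1$ norm on any bounded part of $\Omega_e$ is at most $C$.

\emph{Step 1.} Let $\overline\Omega\subset\{|\xb|<R\}$. For $r\ge R$ write $w(r\hat\xb)=\sum_lw_l(\hat\xb)\mathsf h_l(r)$, where $w_l$ is a spherical harmonic of degree $l$ and $\mathsf h_l(r)=r^{1-m/2}H^{(1)}_{l+m/2-1}(kr)$. Then
\[
\sum\|w_l\|^2\le C\eps^2,\qquad\sum\|w_l\|^2|\mathsf h_l(R)|^2\le C.
\]
For $2R\le r\le3R$, the large order asymptotics of Hankel functions give $|\mathsf h_l(r)|\le C(l+1)^{Cl}$ and $|\mathsf h_l(r)|\le C2^{-l}|\mathsf h_l(R)|$. Splitting the series at $J=\lfloor c\lambda\rfloor$, with $c$ small, we get
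\[
\|w\|_{L^2(2R<|\xb|<3R)}\le C\eps(J+1)^{CJ}+C2^{-J}\le C\ee^{-c\lambda}.
\]

\emph{Step 2.} Consider concentric balls $\mathbb B_r\subset\mathbb B_{r_0}\subset\Omega_e$ with $kr_0\le1$. For $0<t\le1$ and $\nu\ge0$, the ratio of the Bessel function $J_\nu(t)$ to $(t/2)^\nu/\Gamma(\nu+1)$ lies in $[3/4,1]$. By separation of variables, $\|w\|^2_{L^2(\mathbb B_r)}$ is therefore comparable to a series $\sum b_l(r/r_0)^{2l+m}$ with $b_l\ge0$. H\"older's inequality gives
\begin{equation}\label{eq:three}
\|w\|_{L^2(\mathbb B_r)}\le C\|w\|_{L^2(\mathbb B_{r_0/2})}^{\mu}\|w\|_{L^2(\mathbb B_{r_0})}^{1-\mu},\qquad\mu=\log_2\frac{r_0}{r},\quad\frac{r_0}2\le r\le r_0 .
\end{equation}
As $\Omega_e$ is connected, chains of balls extend the bound of Step 1 to every compact subset of $\Omega_e$.

Now fix a small $r_0$, and let $\xb=\yb+t\nb(\yb)$ with $\yb\in\Gamma$ and $0<t\le r_0/2$. Apply \eqref{eq:three} with centre $\yb+r_0\nb(\yb)$ and $r=r_0-t/2$, so that $\mu\ge ct$. Then $\mathbb B_r$ contains the ball of radius $t/2$ about $\xb$, and the interior estimate on that ball yields
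\begin{equation}\label{eq:point}
|w(\yb+t\nb(\yb))|\le Ct^{-m/2}\ee^{-c\lambda t}.
\end{equation}

\emph{Step 3.} If $v$ is supported in the collar $0\le t<r_0/2$, with $v=e$ and $\dn v=0$ on $\Gamma$, then Green's formula gives
\begin{equation}\label{eq:test}
\ip{f,e}=\int_{\Omega_e}w\,(\Delta+k^2)\overline v\,d\xb .
\end{equation}
In the analytic case, take $v$ to be a cut-off of the Cauchy--Kovalevskaya solution of the Helmholtz equation with these data. The integrand then vanishes near $\Gamma$, and \eqref{eq:point} proves the claim.

In the smooth case, fix an integer $j\ge2$ and let $v$ be a cut-off of $\sum_{i=0}^{j+1}t^iv_i(\yb)$. Here $v_0=e$, $v_1=0$, and for $i<j$ we choose $v_{i+2}$ to cancel the coefficient of $t^i$ in $(\Delta+k^2)v$. Each $v_i$ is a differential operator of order at most $i$ applied to $e$. Hence $\|t^{-j}(\Delta+k^2)v\|\le C\|e\|_{H^{j+3}}$. By \eqref{eq:point}, $t^j|w|\le C\lambda^{2-j}$ in the collar. So \eqref{eq:test} gives $\|Qe\|\le C\lambda^{2-j}\|e\|_{H^{j+3}}$. Interpolating with $\|Q\|\le1$, we find
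\[
\|Qe\|\le C\lambda^{-s(j-2)/(j+3)}\|e\|_{H^s},\qquad 0\le s\le j+3 .
\]
It remains to take $j$ large.
\end{proof}

\begin{theorem}\label{thm:rates}
Let $\Gamma$ be smooth. The computed eigenvalues in Theorem \ref{thm:main}{\normalfont(a)} satisfy
\[
|\alpha-\alpha_0|^\ell\le
\begin{cases}
C_\theta\lge^{-\theta}\quad\text{for every }\theta<1,&\text{for bounded measurable coefficients},\\
C_s\lge^{-s}\quad\text{for every }s>0,&\text{for a smooth body},\\
C\exp\left(-c\lge/\log\lge\right),&\text{for an analytic body}.
\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reg}, the spaces $\cR$ and $\cR_*$ consist of $H^{1/2}$, smooth or analytic functions, respectively. By elliptic regularity, $K$ preserves the class in question. The class also contains the range of $G^*=-HS_0^*$, which consists of traces of sound-hard total fields. Now
\[
Z\cR\subset\cR+K\cR,\qquad X^*=I-2\ii G^*T^*,\qquad K^*=K+2\ii G^*G .
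\]
So the finite-dimensional spaces $\cE$ and $\cE_*$ lie in the same class. Apply Lemma \ref{lem:approx} to both factors in \eqref{eq:varrho}.
\end{proof}

\begin{example}
For $m=2$, Lemma \ref{lem:res}(b) allows us to take $\lge$ of order $n\log n$. The zeros in Corollary \ref{cor:det} thus converge faster than any power of $1/n$ for a smooth body, and like $O(\ee^{-cn})$ for an analytic body, however the directions are placed.
\end{example}

\subsection{The number of eigenvalues which can be determined}
We now let the eigenvalues approach their accumulation point. For a lossless body $\Sigma$ is real and bounded. We can therefore fix a bounded open set $\cO_0\supset\Sigma\cup\{0\}$ with closure in $\cU$.

\begin{theorem}\label{thm:many}
Let the body be smooth and lossless, and let $0<\theta<1$ and $s\ge1$. Put $t_\eps:=\lge^{-\theta}$. If $\eps$ is small enough and $2\delta\le\eta t_\eps$, then there is $t\in(t_\eps,2t_\eps)$ with the following property. The computed eigenvalues and the impedance eigenvalues in $\{\alpha\in\cO_0;\ |\alpha|>t\}$, repeated according to multiplicity, can be paired off so that the members of each pair differ by at most $\lge^{-s}$. The number of pairs is at least $c\lge^{\theta(m-1)}$.
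\end{theorem}

\begin{remark}
Take $\eta=\sqrt\delta$ and a grid as in Lemma \ref{lem:res}(a) with $n\ge\lgd$. Then we may take $\eps=C\delta^c$, and the hypotheses hold for small $\delta$. So, for every $\theta<1$, at least $c\lgd^{\theta(m-1)}$ eigenvalues are recovered from an arbitrarily small aperture.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Fix $\theta'\in(\theta,1)$. Lemma \ref{lem:approx} and duality give, for any operator $U$ of order $-j$,
\begin{equation}\label{eq:order}
\|QUQ\|\le C\lge^{-\theta'j}\|U\|_{H^{-j/2}\to H^{j/2}} .
\end{equation}
The operators $N$, $K$, $Z-I$ and $X^*-I$ have order $-1$. For the last of these, note that $T$ and $G^*$ are bounded into every $H^s(\Gamma)$.

Put $d:=\lge^{-s-m}$. Let $\alpha\in\overline{\cO_0}$ satisfy $|\alpha|\ge t_\eps$ and $\dist(\alpha,\Sigma\cup\{0\})\ge d$. The operator $L(\alpha)$ is normal. Its spectrum consists of the numbers $(1+\ii\nu)\alpha-\nu$, with $\nu$ in the spectrum of $N$. Such a number equals $-\ii$ if $\nu=\ii$. Otherwise it equals $(1+\ii\nu)(\alpha-\alpha')$, where $\alpha'\in\Sigma\cup\{0\}$ and $|1+\ii\nu|\ge c$. Hence $\|L(\alpha)^{-1}\|\le C/d$.

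With $\xi:=(1-\ii\alpha)/\alpha$ we have $|\xi|\le C\lge^\theta$ and, for any integer $J\ge1$,
\[
\alpha L(\alpha)^{-1}=(I-\xi N)^{-1}=I+\sum_{j=1}^{2J-1}\xi^jN^j+\xi^{2J}N^J\alpha L(\alpha)^{-1}N^J .
\]
Insert this into the first equality in \eqref{eq:Minv}. Since $X^*Z(I+\alpha K)-I$ has order $-1$, estimate \eqref{eq:order} gives
\[
\|Q(I-M(\alpha)^{-1})Q\|\le C\lge^{\theta-\theta'}+Cd^{-1}\lge^{2J(\theta-\theta')}.
\]
Choose $J$ with $2J(\theta'-\theta)>s+m$. Then \eqref{eq:star} holds at all such $\alpha$ once $\eps$ is small.

Consider the disks of radius $d$ about the points of $\Sigma$ of modulus at least $t_\eps/2$. By Lemma \ref{lem:reg}(c), their diameters add up to at most $C\lge^{-s-1}$. So some circle $|\alpha|=t\in(t_\eps,2t_\eps)$ misses their closures, and each component of their union has diameter at most $\lge^{-s}$. By Lemma \ref{lem:key}, every computed eigenvalue in $\cO_0$ with $|\alpha|>t$ lies in one of the components outside this circle. By the same lemma, each of these components contains equally many computed and impedance eigenvalues. Lemma \ref{lem:reg}(c) gives the number of pairs.
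\end{proof}

\subsection{Optimality}
Assume that the body is lossless and that Remark \ref{rem:A} applies. The body then acts on the fluid through the condition $\dn p+Ap=0$, where $A$ is compact and self-adjoint. For any compact self-adjoint $A'$, let $F[A']$ be the far field operator of the condition $\dn p+A'p=0$, so that $F=F[A]$. Sections \ref{sec:forward} and \ref{sec:main} apply to this condition without change, with $A'(I-\ii A')^{-1}$ in place of $N$.

No method can distinguish $A$ from $A'$ at noise level $\delta$ if $\|F[A']-F\|\le\delta$. The next theorem therefore shows that \eqref{eq:error} and the exponent $m-1$ in Theorem \ref{thm:many} are sharp in this class, even for full data.

\begin{theorem}\label{thm:opt}
Consider full data with $\eta=c_0\delta$, where $c_0>0$ is fixed. Let $\alpha_0\in\Sigma$ and $\varsigma>0$. There are $c,C>0$ such that, for all small $\delta$, each of the following properties holds for some compact self-adjoint $A'$ with $\|A'-A\|\le\varsigma$ and $\|F[A']-F\|\le\delta$:
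\begin{enumerate}
\item[\normalfont(a)] $A'$ has an eigenvalue $\alpha'$ with $\dist(\alpha',\Sigma)=\alpha'-\alpha_0\ge c\varrho(\alpha_0)$;
\item[\normalfont(b)] $A'$ has rank at most $C\lgd^{m-1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not claim that $A'$ comes from an elastic body. Whether these lower bounds persist within the class of elastic bodies remains open.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $p_g$ be the total pressure for $A$ and the incident wave $v_g$. Since $[p_g,p_g]=0$, the operator $S:=I+2\ii F$ is unitary by \eqref{eq:green}.

(a) Here $\ell=1$, $\cR=\cR_*=\ker(A-\alpha_0)$ and $Z\cR=(I+\alpha_0K)\cR$. For $e\in\cR$, the formulas for $X^*$ and $K^*$ give
\[
X^*(I+\alpha_0K)e-(I+\alpha_0K^*)e=G^*g\qquad\text{with }\|g\|\le C\|e\|.
\]
By \eqref{eq:min}, $\|QG^*g\|\le\sqrt\eta\,\|g\|$. Also $Q^2=\eta(\eta+G^*G)^{-1}\ge c\eta$. It follows that $\|Q|_{\cE}\|\le C\|Q|_{\cE_*}\|$. So there is a unit vector $e\in\cR$ for which $e_*:=(I+\alpha_0K^*)e$ satisfies $\|Qe_*\|^2\ge c\varrho(\alpha_0)$.

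Lemma \ref{lem:Q} provides $f$ with $\|f\|\le1$, $\|Gf\|^2\le\eta$ and $\ip{f,e_*}=\|Qe_*\|$. Put
\[
\psi:=(I+AK)f=(\dn+A)w_f,\qquad A':=A+s\ip{\cdot,\psi}\psi .
\]
Then $\|\psi\|\le C$ and $\ip{\psi,e}=\|Qe_*\|$. Let $d$ be the distance from $\alpha_0$ to the rest of the spectrum of $A$. We fix $s>0$, independently of $\delta$, so small that
\[
s\|\psi\|^2\le\min\{\varsigma,d/4\},\qquad s|\ip{Kf,\psi}|\le\tfrac12,\qquad 2sc_0\le1 .
\]

The total field for $A'$ is $p_g+\zeta w_f$, where $\zeta=-s\ip{p_g,\psi}/(1+s\ip{Kf,\psi})$, as one checks from the boundary condition. By \eqref{eq:green}, $-\ip{\psi,p_g}=[w_f,p_g]=\ip{Gf,Sg}$. Therefore
\[
\|F[A']-F\|\le2s\|Gf\|^2\le\delta.
\]

Let $b\ge\|Qe_*\|^2>0$ be the squared norm of the projection of $\psi$ onto $\cR$. For $0<t\le d/2$, the real function $s\ip{(\alpha_0+t-A)^{-1}\psi,\psi}$ differs from $sb/t$ by at most $1/2$. Hence it equals $1$ for some $t\in[2sb/3,2sb]\subset(0,d/2]$. Then $\alpha'=\alpha_0+t$ is an eigenvalue of $A'$, with eigenvector $(\alpha'-A)^{-1}\psi$, and it has the required property.

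(b) We may assume $\varsigma$ so small that $(I+A'K)^{-1}$ is uniformly bounded for $\|A'-A\|\le\varsigma$. Then
\begin{equation}\label{eq:unif}
\|F[A']g\|=\|G(I+A'K)^{-1}(\dn+A')v_g\|\le C\|v_g\|_{C^1(\overline\Omega)} .
\end{equation}
Let $Y_J$ be the space of polynomials of degree at most $J$, restricted to $\Sph$. Consider the span of the functions $p_g|_\Gamma$ and $A(p_g|_\Gamma)$, $g\in Y_J$, together with the eigenvectors of $A$ whose eigenvalues exceed $\varsigma/2$ in modulus. Let $P_J$ be the orthogonal projection onto this span, and put $A':=P_JAP_J$. Then $\|A'-A\|\le\varsigma$, and $A'$ has rank at most $CJ^{m-1}$.

For $g\in Y_J$ we have $A'p_g=Ap_g$, so $F[A']g=Fg$. For $g\perp Y_J$, Taylor expansion of $\ee^{\ii k\xb\cdot\db}$ gives $\|v_g\|_{C^1(\overline\Omega)}\le C2^{-J}\|g\|$. Applying \eqref{eq:unif} to both $A$ and $A'$, we obtain $\|F[A']-F\|\le C2^{-J}$. It remains to take $J$ of order $\lgd$.
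\end{proof}

\end{document}
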